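\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\modu}{\mathsf{mod}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\Findim}{\operatorname{Findim}}
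\newcommand{\dell}{\operatorname{dell}}
\newcommand{\ddell}{\operatorname{ddell}}
\newcommand{\sdell}{\operatorname{sdell}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cG}{\mathcal G}
\newcommand{\Om}{\Omega}

\title[Delooping Levels of Tensor Products]
{Delooping Levels of Tensor Products and Global Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be finite-dimensional algebras over a perfect field. We determine exactly when $A\otimes B$ has finite delooping level. Finiteness for both factors does not suffice: there is a four-dimensional algebra $\Gamma$ of delooping level one such that $\dell(\Gamma\otimes B)=\gldim B+1$ for every $B$. We also prove the sharp inequality
\[
 \dell(A\otimes B)\ge\dell A+\dell B-1,
\]
which answers a question of Lam in the negative. Finally, we show that the derived delooping level is not subadditive under tensor products, as Lam suspected.
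\end{abstract}

\maketitle

\section{Introduction}

The delooping level of G\'elinas \cite{Gelinas} and the derived delooping level of Guo and Igusa \cite{GuoIgusa} are computed from the syzygies of the simple modules. For a finite-dimensional algebra $A$ they are related to the big finitistic dimension by
\begin{equation}\label{eq:chain}
 \Findim(A^{\op})\le\ddell A\le\dell A.
\end{equation}
Over an algebraically closed field, the left-hand term is additive under tensor products \cite{ERZ}. Guo studied the derived delooping level of a tensor product when one factor has finite global dimension, and asked what happens under weaker hypotheses \cite[Section~4 and Question~5.1]{Guo}.

Lam recently showed that the delooping level is not additive \cite{Lam}. Put
\[
 s(R)=\dell(R\otimes R)-2\dell R,
 \qquad
 s'(R)=\ddell(R\otimes R)-2\ddell R.
\]
He constructed a sequence of algebras on which $s$ is unbounded above, and one algebra with $s(R)=-1$. In \cite[Section~4]{Lam} he asked whether
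\begin{equation}\label{eq:questions}
 \inf_R s(R)\stackrel{?}{=}-\infty,
 \qquad\text{and whether}\qquad
 s'(R)\stackrel{?}{=}0\ \text{ for every }R.
\end{equation}
His examples are built on simple modules of finite projective dimension. They leave open the more basic problem of whether finiteness of the delooping level passes to tensor products. We solve this problem and answer both questions in \eqref{eq:questions}.

The solution involves one further invariant. For a module $X$ with injective envelope $\iota_X$, define the \emph{strong delooping level} by
\[
 \sdell X=\inf\{n\ge0\mid \Ext_A^{n+1}(\iota_X,-)=0\},
\]
and let $\sdell A$ be its maximum over the simple modules. It lies between $\dell A$ and $\gldim A$, and it is additive under tensor products. Over a perfect field we prove
\begin{align*}
 \dell(A\otimes B)&\ge\min\{\sdell A,\ \gldim B+1\},\\
 \dell(A\otimes B)&\le\min\{\sdell A+\sdell B,\ \dell A+\gldim B\}.
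\end{align*}
If $\gldim B$ is finite, then $\dell(A\otimes B)$ is finite precisely when $\dell A$ is. If both factors have infinite global dimension, then
\[
 \dell(A\otimes B)<\infty
 \quad\Longleftrightarrow\quad
 \sdell A<\infty\ \text{ and }\ \sdell B<\infty.
\]
The new invariant is forced by the problem, since for $D=k[t]/(t^2)$ we have
\[
 \sdell A=\dell(A\otimes D)=\lim_{r\to\infty}\frac{\dell(A^{\otimes r})}{r}.
\]
We also prove
\[
 \dell(A\otimes B)\ge\dell A+\dell B-1.
\]
Thus $s(R)\ge-1$ whenever $\dell R$ is finite. The first question in \eqref{eq:questions} has a negative answer, and Lam's example attains the minimum.

We apply these results to the radical square zero algebra $\Gamma$ with quiver
\[
\begin{tikzcd}
0\arrow[r,"a"]&1\arrow[loop right,"x"]
\end{tikzcd}
\]
It has dimension four and delooping level one, and
\[
 \dell(\Gamma\otimes B)=\gldim B+1.
\]
In particular, over every field the eight-dimensional algebra $\Lambda=\Gamma\otimes D$ satisfies
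\[
 \ddell\Lambda=1,\qquad \dell\Lambda=\infty.
\]
The first algebra of infinite delooping level, due to Kershaw and Rickard \cite{KR}, requires a scalar of infinite multiplicative order. We then give a ten-dimensional monomial algebra $\Delta$ with
\[
 \ddell\Delta=1,\qquad \ddell(\Delta\otimes\Lambda)\ge3.
\]
Hence $s'(\Delta\times\Lambda)\ge1$, and the second question in \eqref{eq:questions} also has a negative answer. We do not decide Lam's further question of whether $s'$ is unbounded above.

All our lower bounds come from a class of chain maps that is invisible to high syzygies and behaves well under tensor products. For the derived delooping level we combine these maps with a filtration of syzygies, whose two-step case is due to Gao, Liu and Xu \cite[Theorem~2.4]{GLX}, and with the standard ghost argument \cite{Christensen}. Chen has used composites of maps that vanish on the factors of a filtration to bound the derived delooping levels of certain monomial algebras from below \cite{Chen}.

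Section~\ref{sec:prelim} introduces the invariants and characterizes the delooping level by ghost maps. Section~\ref{sec:tensor} proves the inequalities and the finiteness criterion. Section~\ref{sec:examples} contains the calculations for $\Gamma$, $\Lambda$ and $\Delta$.

\section{Preliminaries}\label{sec:prelim}

We fix a field $k$ and write $\otimes$ for $\otimes_k$. An algebra is a nonzero finite-dimensional $k$-algebra $A$ such that $A/\rad A$ is separable. The last condition is automatic over a perfect field, and for bound quiver algebras over any field. It is used only to pass from modules to algebras in Section~\ref{sec:tensor}. Modules are finitely generated right modules unless stated otherwise. A module is \emph{torsionless} if it embeds into a projective module.

We write $\Om X$ for the syzygy of $X$ in a minimal projective resolution, and $X\approx Y$ if $X$ and $Y$ become isomorphic after adding projective summands. For $r\ge1$, put
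\[
 \cG_r(A)=\add\bigl(\{A\}\cup\{\Om^rN\mid N\in\modu A\}\bigr).
\]
Thus $\cG_1(A)$ consists of the torsionless modules, and $\Om\cG_r(A)\subseteq\cG_{r+1}(A)$. We state the definitions of \cite{Gelinas,GuoIgusa} in the equivalent form provided by \cite[Lemma~2.2]{GLX}.

\begin{definition}\label{def:dell}
The \emph{delooping level} of $X\in\modu A$ is
\[
 \dell X=\inf\{n\ge0\mid\Om^nX\in\cG_{n+1}(A)\}.
\]
The \emph{derived delooping level} $\ddell X$ is the least $m\ge0$ admitting an exact sequence
\[
 0\longrightarrow X_n\longrightarrow\cdots\longrightarrow X_0\longrightarrow X\longrightarrow0
\]
with $n\le m$ and $\Om^{m-i}X_i\in\cG_{m+1}(A)$ for $0\le i\le n$. Either invariant is $\infty$ if no such integer exists.
\end{definition}

Both defining conditions persist when the bound is increased. Both invariants vanish exactly on the torsionless modules.

\begin{definition}\label{def:sdell}
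Let $\iota:X\to I$ be an embedding into an injective module. The \emph{strong delooping level} of $X$ is
\[
 \sdell X=\inf\{n\ge0\mid\Ext_A^{n+1}(\iota,L)=0\text{ for all }L\in\modu A\}.
\]
\end{definition}

Any two such embeddings factor through each other, so the choice of $\iota$ is irrelevant. On a finite direct sum, each of $\dell$ and $\sdell$ is the maximum of its values on the summands. We denote by $\dell A$, $\ddell A$ and $\sdell A$ the maxima over the simple $A$-modules.

\begin{lemma}\label{lem:sdell}
For $0\ne X\in\modu A$ we have
\[
 \dell X\le\sdell X\le\pd X.
\]
If $X$ is torsionless, then $\sdell X=0$. If $X$ is injective, then $\sdell X=\pd X$.
\end{lemma}

\begin{proof}
The second inequality is clear. If $X$ is torsionless, then $\iota$ factors through a projective module. If $X$ is injective, we may take $\iota=1_X$. This gives the last two assertions.

Suppose $\Ext_A^{n+1}(\iota,-)=0$, and put $N=\coker\iota$. The horseshoe lemma gives an exact sequence
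\[
 0\longrightarrow\Om^nX\xrightarrow{\ j\ }W\longrightarrow\Om^nN\longrightarrow0
\]
with $W\approx\Om^nI$, and $\Ext_A^1(j,-)=0$ by dimension shifting. Hence $j$ factors through a projective cover of $W$. Pulling back along a projective cover $Q\to\Om^nN$, we obtain an exact sequence
\[
 0\longrightarrow\Om^{n+1}N\longrightarrow\Om^nX\oplus Q\xrightarrow{(j\ \,q)}W\longrightarrow0.
\]
We can write $j=(j\ \,q)h$ with $h$ factoring through a projective module. Then $\binom10-h$ factors through $\Om^{n+1}N$. Projecting onto $\Om^nX$, we see that the identity of $\Om^nX$ factors through the direct sum of $\Om^{n+1}N$ and a projective module. Thus $\dell X\le n$.
\end{proof}

The next lemma iterates an argument from the proof of \cite[Theorem~2.4]{GLX}.

\begin{lemma}\label{lem:filtration}
If $\ddell X\le m$, then for some projective module $P$ the module $\Om^mX\oplus P$ has a filtration with at most $m+1$ factors, all in $\cG_{m+1}(A)$.
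\end{lemma}

\begin{proof}
Split the sequence of Definition~\ref{def:dell} into short exact sequences $0\to Z_{i+1}\to X_i\to Z_i\to0$, with $Z_0=X$ and $Z_n=X_n$. For $i<n$, compose a projective cover of $X_i$ with $X_i\to Z_i$. The kernel is an extension of $Z_{i+1}$ by $\Om X_i$, and it agrees with $\Om Z_i$ up to projective summands. Applying the horseshoe lemma $m-i-1$ times gives
\[
 0\longrightarrow\Om^{m-i}X_i\longrightarrow W_i\longrightarrow\Om^{m-i-1}Z_{i+1}\longrightarrow0,
 \qquad W_i\approx\Om^{m-i}Z_i.
\]
We may add any projective module to both of the last two terms. Since $\Om^{m-n}Z_n\in\cG_{m+1}(A)$, descending induction shows that $\Om^{m-i}Z_i$ has, after adding a projective summand, a filtration with $n-i+1$ factors in $\cG_{m+1}(A)$. Take $i=0$.
\end{proof}

Differentials of complexes lower the degree. For a complex $E$ and a module $L$, put
\[
 H^i(E,L)=H^i\Hom_A(E,L),
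 \qquad
 C_i(E)=\coker(E_{i+1}\to E_i).
\]
The $i$-cocycles of $\Hom_A(E,L)$ are the homomorphisms $C_i(E)\to L$. We call a complex \emph{connective} if its terms are finitely generated projective and vanish in negative degrees. We identify a module with its projective resolution, and consider chain maps up to homotopy. In particular $H^i(X,L)=\Ext_A^i(X,L)$ for a module $X$.

\begin{definition}\label{def:ghost}
Let $f:T\to T'$ be a chain map between connective complexes, and let $g,n\ge0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The map $f$ is a \emph{$g$-ghost} if it factors through a complex $E$ of projective modules such that $H^i(E,A)=0$ for all integers $i<g$. Here $E$ may be unbounded, and its terms need not be finitely generated.
\item The map $f$ \emph{survives in degree $n$} if $H^n(f,L)\ne0$ for some $L\in\modu A$.
\end{enumerate}
\end{definition}

Every chain map between connective complexes is a $0$-ghost. The identity of a nonzero module $Y$ is a $g$-ghost for
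\[
 g\le\grade Y=\inf\{i\mid\Ext_A^i(Y,A)\ne0\},
\]
and it survives in every degree $n\le\pd Y$. A nonzero homomorphism of modules survives in degree $0$.

Let $\pi_n\in\Ext_A^n(X,\Om^nX)$ be the class of the projective cover of $\Om^nX$. Every class in $\Ext_A^n(X,L)$ is the image of $\pi_n$ under a homomorphism $\Om^nX\to L$. Therefore
\begin{equation}\label{eq:universal}
 f:T\to X\text{ survives in degree }n
 \quad\Longleftrightarrow\quad f^*\pi_n\ne0.
\end{equation}

\begin{lemma}\label{lem:kill}
If $f:T\to T'$ is an $(n+1)$-ghost and $V\in\cG_{n+1}(A)$, then $H^n(f,V)=0$.
\end{lemma}

\begin{proof}
By additivity we may assume that $V$ is an $(n+1)$st syzygy or is projective. In both cases $V=C_n(G)$ for a complex $G$ of finitely generated projective modules with $H_i(G)=0$ for all $i\ge0$. For $V=\Om^{n+1}N$, take the minimal resolution of $N$ shifted so that it ends in degree $-1$. For projective $V$, take $1_V:V\to V$ in degrees $n$ and $n-1$. Let $\gamma\in H^n(G,V)$ be the class of the identity of $C_n(G)$.

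Factor $f$ as $T\xrightarrow{u}E\to T'$, with $H^i(E,A)=0$ for $i\le n$. It suffices to show that $u^*$ annihilates the class of every homomorphism $\varphi:C_n(E)\to V$.

The part of $G$ in degrees at least $n$ resolves $V$. So $\varphi$ lifts to maps $\Phi_i:E_i\to G_i$ for $i\ge n$, commuting with the differentials. Suppose that such maps have been constructed in all degrees at least $i$, where $i\le n$. Then $d\Phi_i$ is an $i$-cocycle of $\Hom_A(E,G_{i-1})$. Since $H^i(E,G_{i-1})=0$, it equals $\Phi_{i-1}d$ for some $\Phi_{i-1}$. In this way we obtain a chain map $\Phi:E\to G$ with $\Phi^*\gamma=[\varphi]$.

As $T$ is connective and $G$ is exact in nonnegative degrees, $\Phi u$ is null-homotopic. Hence $u^*[\varphi]=0$.
\end{proof}

For the converse we use a complex that underlies the left adjoint of the syzygy functor; see \cite{AB,Gelinas}. Let $P$ be the minimal projective resolution of $X$, let $n\ge0$, and put $(-)^*=\Hom_A(-,A)$. Choose a resolution
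\[
 \cdots\longrightarrow F_{n-2}\longrightarrow F_{n-1}\longrightarrow\ker(P_n^*\to P_{n+1}^*)\longrightarrow0
\]
by finitely generated projective left modules. Dualizing and splicing give a complex $E=E(X,n)$ with $E_i=P_i$ for $i\ge n$ and $E_i=F_i^*$ for $i<n$. By construction,
\[
 H^i(E,A)=0\qquad(i\le n).
\]
As in the proof of Lemma~\ref{lem:kill}, the identity maps in degrees at least $n$ extend to a chain map
\begin{equation}\label{eq:eta}
 \eta:E(X,n)\longrightarrow P.
\end{equation}

\begin{theorem}\label{thm:ghost}
Let $X\in\modu A$ and $n\ge0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $\dell X>n$ if and only if some $(n+1)$-ghost $T\to X$ survives in degree $n$.
\item If $\sdell X>n$, then some nonzero homomorphism $A\to X$ is an $(n+1)$-ghost.
\item If a composite $T_{n+1}\to\cdots\to T_1\to X$ of $n+1$ maps, each an $(n+1)$-ghost, survives in degree $n$, then $\ddell X>n$.
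\end{enumerate}
\end{theorem}

\begin{proof}
Let $E=E(X,n)$, and let $\eta$ be as in \eqref{eq:eta}.

(1) If $\dell X\le n$, then $\Om^nX\in\cG_{n+1}(A)$. By Lemma~\ref{lem:kill} and \eqref{eq:universal}, no $(n+1)$-ghost into $X$ survives in degree $n$.

Conversely, suppose that no such ghost exists. Resolve the subcomplex
\[
 \cdots\longrightarrow E_2\longrightarrow E_1\longrightarrow\ker(E_0\to E_{-1})\longrightarrow0
\]
of $E$. This gives a connective complex $T$ and a chain map $u:T\to E$ that is an isomorphism on $H_i$ for all $i\ge0$. Let $G$ be the cone of $u$, so that
\[
 G_i=E_i\oplus T_{i-1},\qquad d(e,z)=(de+uz,-dz).
\]
Its terms are finitely generated projective. Since $H_{-1}(T)=0$, we have $H_i(G)=0$ for all $i\ge0$. The exact sequence
\[
 0\longrightarrow C_n(G)\longrightarrow G_{n-1}\longrightarrow\cdots\longrightarrow G_{-1}\longrightarrow C_{-1}(G)\longrightarrow0
\]
shows that $C_n(G)\in\cG_{n+1}(A)$.

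The map $\eta u$ is an $(n+1)$-ghost, so $(\eta u)^*\pi_n=0$. If $p:E_n\to\Om^nX$ is the canonical surjection, this means that $pu_n=sd$ for some $s:T_{n-1}\to\Om^nX$. Then $(p\ \,s):G_n\to\Om^nX$ vanishes on the image of $G_{n+1}$. It induces a left inverse of the natural map $\Om^nX=C_n(E)\to C_n(G)$. Thus $\dell X\le n$.

(2) We claim that $H_0(\eta):H_0(E)\to X$ is nonzero. Suppose otherwise. Let $\iota:X\to I$ be an injective envelope, let $Q$ be a projective resolution of $I$, and let $\tilde\iota:P\to Q$ lift $\iota$. The composite $E_0\to P_0\to X\to I$ vanishes on the cycles of $E_0$. Since $I$ is injective, it factors through the differential $E_0\to E_{-1}$. Lift the resulting map $E_{-1}\to I$ to $s_{-1}:E_{-1}\to Q_0$. Exactness of the augmented resolution now gives, inductively, maps $s_i:E_i\to Q_{i+1}$ with
\[
 \tilde\iota_i\eta_i=ds_i+s_{i-1}d\qquad(i\ge0).
\]
Since $\eta$ is the identity in degrees at least $n$, the case $i=n+1$ shows that $\Ext_A^{n+1}(\iota,-)=0$. This contradicts $\sdell X>n$ and proves the claim.

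Choose a cycle $z\in E_0$ with nonzero image in $X$. Sending $1$ to $z$ defines a chain map $A\to E$, and its composite with $\eta$ is the required ghost.

(3) We show by induction on $r$ that a composite $T_r\to\cdots\to T_0$ of $r$ such ghosts induces zero on $H^n(-,W)$ whenever $W$ has a filtration with $r$ factors in $\cG_{n+1}(A)$. For $r=0$ there is nothing to prove. Otherwise let $W'\subseteq W$ be the penultimate term of the filtration. By Lemma~\ref{lem:kill}, the pullback to $T_1$ of any class in $H^n(T_0,W)$ maps to zero in $H^n(T_1,W/W')$. It therefore comes from $H^n(T_1,W')$, and the induction hypothesis applies.

If $\ddell X\le n$, Lemma~\ref{lem:filtration} allows us to take $r=n+1$ and a module $W$ having $\Om^nX$ as a direct summand. By \eqref{eq:universal}, the composite does not survive in degree $n$.
\end{proof}

\section{A criterion for tensor products}\label{sec:tensor}

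Let $A$ and $B$ be algebras. Throughout this section $X\in\modu A$ and $Y\in\modu B$ are nonzero. Tensor products of complexes are totalized by direct sums.

\begin{lemma}\label{lem:tensor-ghost}
Let $f$ and $f'$ be chain maps between connective complexes over $A$ and $B$, respectively.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $f$ is a $g$-ghost and $f'$ is a $g'$-ghost, then $f\otimes f'$ is a $(g+g')$-ghost.
\item If $f$ survives in degree $n$ and $f'$ survives in degree $n'$, then $f\otimes f'$ survives in degree $n+n'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ and $f'$ factor through $E$ and $E'$ as in Definition~\ref{def:ghost}. Then $f\otimes f'$ factors through the complex of projective modules $E\otimes E'$. Since $A$ is finite-dimensional, adjunction gives
\[
 \Hom_{A\otimes B}(E\otimes E',A\otimes B)
 \simeq\Hom_A\bigl(E,A\otimes\Hom_B(E',B)\bigr),
\]
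where the right-hand side is the total Hom complex. The complex of vector spaces $\Hom_B(E',B)$ is homotopy equivalent to its cohomology. Hence
\[
 H^i(E\otimes E',A\otimes B)\simeq\prod_{j\ge g'}H^{i-j}\bigl(E,A\otimes H^j(E',B)\bigr).
\]
Every vector space is a direct summand of a product of copies of $k$. So $A\otimes H^j(E',B)$ is a direct summand of a product of copies of $A$. If $i<g+g'$ and $j\ge g'$, then $i-j<g$, and the corresponding factor vanishes.

(2) For connective complexes $T,T'$ and modules $L,L'$, there is a natural isomorphism
\[
 \Hom_{A\otimes B}(T\otimes T',L\otimes L')\simeq\Hom_A(T,L)\otimes\Hom_B(T',L').
\]
By the K\"unneth formula, $H^n(f,L)\otimes H^{n'}(f',L')$ is a direct summand of the map $H^{n+n'}(f\otimes f',L\otimes L')$. It is nonzero for suitable $L$ and $L'$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have
\begin{align}
 \dell(X\otimes Y)&\ge\max\{\dell X,\ \dell Y,\ \dell X+\dell Y-1\},\label{eq:lower1}\\
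 \dell(X\otimes Y)&\ge\min\{\sdell X+\grade Y,\ \pd Y+1\}.\label{eq:lower2}
\end{align}
\end{proposition}

\begin{proof}
Let $0\le n<\dell X$. By Theorem~\ref{thm:ghost}(1), there is an $(n+1)$-ghost $f$ into $X$ that survives in degree $n$. By Lemma~\ref{lem:tensor-ghost}, the map $f\otimes1_Y$ has the same two properties, so $\dell(X\otimes Y)>n$. Thus $\dell(X\otimes Y)\ge\dell X$, and symmetrically $\dell(X\otimes Y)\ge\dell Y$. This proves \eqref{eq:lower1} when one of the two levels is zero.

Now let also $0\le n'<\dell Y$, and choose an $(n'+1)$-ghost $f'$ into $Y$ that survives in degree $n'$. Then $f\otimes f'$ survives in degree $n+n'$. It is an $(n+n'+2)$-ghost, and in particular an $(n+n'+1)$-ghost. Therefore $\dell(X\otimes Y)\ge n+n'+1$. Taking the supremum over $n$ and $n'$ completes the proof of \eqref{eq:lower1}.

For \eqref{eq:lower2}, let $n\ge0$ be an integer smaller than the right-hand side. Write $n+1=g+g'$ with $0\le g\le\sdell X$ and $0\le g'\le\grade Y$. There is a nonzero $g$-ghost $f:A\to X$. This is trivial for $g=0$, and follows from Theorem~\ref{thm:ghost}(2) otherwise. The identity of $Y$ is a $g'$-ghost, and it survives in degree $n$ because $n\le\pd Y$. Hence $f\otimes1_Y$ is an $(n+1)$-ghost surviving in degree $n$, and $\dell(X\otimes Y)>n$.
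\end{proof}

\begin{proposition}\label{prop:additive}
We have $\sdell(X\otimes Y)=\sdell X+\sdell Y$.
\end{proposition}

\begin{proof}
Let $\iota:X\to I$ and $\iota':Y\to I'$ be injective envelopes. The module $I\otimes I'$ is injective over $A\otimes B$, so $\iota\otimes\iota'$ computes $\sdell(X\otimes Y)$.

Suppose $n=\sdell X$ is finite, and let $\tilde\iota:P\to Q$ lift $\iota$ to minimal projective resolutions. The class $\pi_{n+1}$ of $I$ pulls back to zero. Hence $d\tilde\iota_{n+1}=hd$ for some $h:P_n\to\Om^{n+1}I\subseteq Q_n$. Replace $\tilde\iota_n$ by $\tilde\iota_n-h$, and replace all higher components by zero. The result is a lift of $\iota$ that vanishes in degrees greater than $n$. If $n'=\sdell Y$ is also finite, the tensor product of two such lifts vanishes in degrees greater than $n+n'$. Thus $\sdell(X\otimes Y)\le n+n'$.

The preceding paragraph and Definition~\ref{def:sdell} also show that an embedding of a nonzero module $Z$ into an injective module survives in degree $i$ exactly when $i\le\sdell Z$. The opposite inequality now follows from Lemma~\ref{lem:tensor-ghost}(2).
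\end{proof}

For projective $Y$, the next estimate is contained in \cite[Lemma~4.1]{Guo}.

\begin{lemma}\label{lem:upper}
We have $\dell(X\otimes Y)\le\dell X+\pd Y$.
\end{lemma}

\begin{proof}
We may assume that $n=\dell X$ and $e=\pd Y$ are finite. Let $P\to N$ be a projective cover in $\modu A$. The middle term of
\[
 0\longrightarrow\Om N\otimes Y\longrightarrow P\otimes Y\longrightarrow N\otimes Y\longrightarrow0
\]
has projective dimension at most $e$. So the horseshoe lemma gives $\Om^e(\Om N\otimes Y)\approx\Om^{e+1}(N\otimes Y)$. By induction,
\[
 \Om^e(\Om^jN\otimes Y)\approx\Om^{e+j}(N\otimes Y)\qquad(j\ge0).
\]
Consequently $\Om^e(-\otimes Y)$ takes $\cG_{n+1}(A)$ into $\cG_{n+e+1}(A\otimes B)$. Applying this to $\Om^nX$ gives $\Om^{n+e}(X\otimes Y)\in\cG_{n+e+1}(A\otimes B)$.
\end{proof}

\begin{theorem}\label{thm:main}
For any algebras $A$ and $B$ we have $\sdell(A\otimes B)=\sdell A+\sdell B$, and
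\begin{align}
 \dell(A\otimes B)&\ge\dell A+\dell B-1,\label{eq:main1}\\
 \dell(A\otimes B)&\ge\min\{\sdell A,\ \gldim B+1\},\label{eq:main2}\\
 \dell(A\otimes B)&\le\min\{\sdell A+\sdell B,\ \dell A+\gldim B\}.\label{eq:main3}
\end{align}
Moreover, $\dell(A\otimes B)$ is finite if and only if at least one of the following conditions holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Both $\dell A$ and $\gldim B$ are finite.
\item Both $\gldim A$ and $\dell B$ are finite.
\item Both $\sdell A$ and $\sdell B$ are finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X=A/\rad A$ and $Y=B/\rad B$. By separability, $X\otimes Y$ is the quotient of $A\otimes B$ by its radical. The invariants $\dell$, $\sdell$ and $\gldim$ of an algebra are the values of $\dell$, $\sdell$ and $\pd$ on this quotient. The formulas therefore follow from Propositions~\ref{prop:lower} and~\ref{prop:additive} and Lemmas~\ref{lem:sdell} and~\ref{lem:upper}.

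Each of the three conditions is sufficient, by \eqref{eq:main3} and symmetry. Conversely, suppose that $\dell(A\otimes B)$ is finite. Then $\dell A$ and $\dell B$ are finite by \eqref{eq:main1}. If $\sdell A=\infty$, then \eqref{eq:main2} shows that $\gldim B$ is finite, and (1) holds. If $\sdell B=\infty$, then (2) holds in the same way. In the remaining case (3) holds.
\end{proof}

\begin{remark}\label{rem:sharp}
Inequality \eqref{eq:main1} gives $s(R)\ge-1$ for every algebra of finite delooping level. Lam gives an algebra with $\dell R=2$ and $\dell(R\otimes R)=3$ in \cite[Section~4]{Lam}, so the constant cannot be improved.
\end{remark}

\begin{corollary}\label{cor:local}
Suppose that $\dell B=0$ and $B$ is not semisimple. Then
\[
 \dell(A\otimes B)=\sdell A.
\]
This applies to every nonsemisimple algebra $B$ that is local or self-injective.
\end{corollary}

\begin{proof}
Every simple $B$-module is torsionless, so $\sdell B=0$ by Lemma~\ref{lem:sdell}. Suppose that $e=\gldim B$ is finite. Then $e\ge1$, and some simple module of projective dimension $e$ embeds into a projective module. The cokernel has projective dimension $e+1$, which is impossible. Thus $\gldim B=\infty$, and \eqref{eq:main2} and \eqref{eq:main3} give the formula. Over a local or self-injective algebra, every simple module occurs in the socle of the algebra.
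\end{proof}

\begin{corollary}\label{cor:powers}
For every algebra $A$ and every $r\ge2$,
\[
 (r-1)\sdell A\le\dell(A^{\otimes r})\le r\sdell A.
\]
In particular, $\dell(A^{\otimes r})/r$ tends to $\sdell A$. If $A\otimes A$ has finite delooping level, then so does every tensor power of $A$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\sdell(A^{\otimes r})=r\sdell A$, which gives the upper bound. If $\gldim A=\infty$, the lower bound is \eqref{eq:main2} for the factors $A^{\otimes(r-1)}$ and $A$. Otherwise $R=A^{\otimes r}$ has finite global dimension. Then \eqref{eq:chain} and Lemma~\ref{lem:sdell} give
\[
 \gldim R=\Findim(R^{\op})\le\dell R\le\sdell R\le\gldim R,
\]
so $\dell R=r\sdell A$. The remaining assertions follow from the two bounds and from $\dell A\le\sdell A$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $k$ is arbitrary, paths are composed from left to right, and $D=k[t]/(t^2)$. We write $k$ also for the simple $D$-module. For a vertex $i$ of a bound quiver algebra, $P_i$ and $S_i$ denote the corresponding indecomposable projective and simple modules.

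Let $\Gamma$ be given by the quiver
\[
\begin{tikzcd}
0\arrow[r,"a"]&1\arrow[loop right,"x"]
\end{tikzcd}
\]
with relations $ax=x^2=0$. It has basis $e_0,a,e_1,x$. Put $\Lambda=\Gamma\otimes D$.

\begin{theorem}\label{thm:Gamma}
We have $\dell\Gamma=1$ and $\sdell\Gamma=\infty$. For every algebra $B$,
\[
 \dell(\Gamma\otimes B)=\gldim B+1.
\]
In particular $\dell(\Gamma\otimes\Gamma)=\dell\Lambda=\infty$. On the other hand, $\ddell\Lambda=1$.
\end{theorem}

\begin{proof}
We have $\Om S_0\simeq S_1\simeq\Om S_1$. Thus $\dell S_1=0$, $\dell S_0\le1$ and $\pd S_0=\infty$. Since no arrow ends at $0$, the module $S_0$ is injective. It is not projective, so it is not torsionless. Hence $\dell\Gamma=1$, and $\sdell S_0=\infty$ by Lemma~\ref{lem:sdell}. Both bounds \eqref{eq:main2} and \eqref{eq:main3} are now equal to $\gldim B+1$.

The simple $\Lambda$-modules are $S_0\otimes k$ and $S_1\otimes k$. The second is the socle of $P_1\otimes D\simeq k[x,t]/(x^2,t^2)$. It is the kernel of the map
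\[
 P_1\otimes D\longrightarrow(P_1\otimes D)^2,\qquad p\longmapsto(xp,tp),
\]
and so it lies in $\cG_2(\Lambda)$. In the exact sequence
\[
 0\longrightarrow S_1\otimes k\longrightarrow P_0\otimes k\longrightarrow S_0\otimes k\longrightarrow0,
\]
the middle term is its own syzygy. Hence $\ddell(S_0\otimes k)\le1$ and $\ddell\Lambda\le1$. The value is not zero because $\dell\Lambda\ne0$.
\end{proof}

\begin{remark}\label{rem:Lam}
For $n\ge2$, the algebra $A_n$ of \cite[Section~3]{Lam} has a simple injective module $S$ with $\dell S=\grade S=1$ and $\pd S=n$. Lemma~\ref{lem:sdell} gives $\sdell S=n$. Then \eqref{eq:lower2} and Lemma~\ref{lem:upper} recover Lam's value $\dell(S\otimes S)=n+1$.
\end{remark}

We turn to the derived delooping level. Let $\Delta$ be given by the quiver
\[
\begin{tikzcd}
0\arrow[r,"a"]&1\arrow[loop above,"x"]\arrow[loop right,"y"]
\end{tikzcd}
\]
with relations $ay$, $ax^2$, $axy$ and all words of length three in $x$ and $y$. It is a one-point extension of $k\langle x,y\rangle/(x,y)^3$, and a quotient of the eleven-dimensional algebra in \cite[Section~5]{Chen}. From now on, $P_i$ and $S_i$ refer to $\Delta$. We have
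\[
 P_0=k\{e_0,a,ax\},\qquad P_1=k\{e_1,x,y,x^2,xy,yx,y^2\}.
\]
Put $K=P_0/k\{ax\}$.

\begin{lemma}\label{lem:Delta-ddell}
We have $\ddell\Delta=1$.
\end{lemma}

\begin{proof}
Here $\Om S_1=x\Delta\oplus y\Delta$, and the syzygy of either summand is the span of the four words of length two. Thus $\Om^2S_1\simeq S_1^{8}$ and $S_1\in\cG_2(\Delta)$. Since $\Om K\simeq S_1$, the exact sequence
\[
 0\longrightarrow S_1\longrightarrow K\longrightarrow S_0\longrightarrow0
\]
gives $\ddell S_0\le1$. The module $S_0$ is injective and not projective, so $\ddell S_0\ne0$.
\end{proof}

\begin{lemma}\label{lem:Delta-ghost}
The canonical surjections $P_0\to K$ and $K\to S_0$ are $2$-ghosts.
\end{lemma}

\begin{proof}
We first record a sufficient condition. Let $u:N\to Z$ be a homomorphism such that $\Ext_\Delta^1(Z,\Delta)=0$ and $\varphi u=0$ for all $\varphi:Z\to\Delta$. Then $u$ is a $2$-ghost. Indeed, the complex $E=E(Z,0)$ agrees with the resolution of $Z$ in nonnegative degrees, so $H^i(E,\Delta)=0$ for all $i\le1$. Its differential $E_0\to E_{-1}$ factors through a map $Z\to E_{-1}$, whose composite with $u$ is zero. Therefore a lift of $u$ to projective resolutions is also a chain map into $E$, and its composite with $\eta$ represents $u$.

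Let $U$ be one of the submodules $k\{ax\}$ and $k\{a,ax\}$ of $P_0$. Let $j:U\to\Delta$ be the inclusion, and put
\[
 H=\{h\in\Hom_\Delta(U,\Delta)\mid e_0h(ax)=0\}.
\]
For every $h:U\to\Delta$, the element $h(ax)$ lies in the right socle $k\{ax,x^2,xy,yx,y^2\}$ of $\Delta$. Hence
\begin{equation}\label{eq:H}
 \Hom_\Delta(U,\Delta)=kj\oplus H,
\end{equation}
and $h\in H$ exactly when $h(ax)\in k\{x^2,xy,yx,y^2\}$. The relations show that this last space is a left ideal. So $H$ is a left $\Delta$-submodule of $\Hom_\Delta(U,\Delta)$.

Let $\lambda:U\to\Delta^r$ be a map whose components form a basis of $H$. The composites of $\lambda$ with the maps $\Delta^r\to\Delta$ are precisely the elements of $H$. Define $Z$ by the exact sequence
\[
 0\longrightarrow U\xrightarrow{\binom{j}{\lambda}}P_0\oplus\Delta^r\longrightarrow Z\longrightarrow0.
\]
By \eqref{eq:H}, every map $U\to\Delta$ extends to the middle term. Thus $\Ext_\Delta^1(Z,\Delta)=0$.

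Let $u:P_0\to Z$ be induced by the first summand, and let $\varphi:Z\to\Delta$ be any homomorphism. Since $\Delta e_0=ke_0$, the map $\varphi u$ is a scalar $c$ times the inclusion of $P_0$ in $\Delta$. Restricting to $U$ gives $cj\in H$, so $c=0$. Hence $\varphi u=0$. The projection onto $P_0$ induces a map $v:Z\to P_0/U$, and $vu$ is the canonical surjection.

For $U=k\{ax\}$, the map $u$ is a $2$-ghost by the first paragraph. Hence so is $vu:P_0\to K$.

Now let $U=k\{a,ax\}$ and $h\in H$. The element $w=e_1h(a)$ of $P_1$ satisfies $wy=0$, because $ay=0$. So $w$ is a linear combination of words of length two, and $e_1h(ax)=wx=0$. It follows that $\lambda(ax)=0$, whence $u(ax)=0$. Thus $u$ induces a map $\bar u:K\to Z$, whose composite with every $\varphi:Z\to\Delta$ is again zero. Therefore $\bar u$ is a $2$-ghost, and so is $v\bar u:K\to S_0$.
\end{proof}

\begin{theorem}\label{thm:ddell}
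We have
\begin{align*}
 \ddell(\Delta\otimes D)&\ge2>1=\ddell\Delta+\ddell D,\\
 \ddell(\Delta\otimes\Lambda)&\ge3>2=\ddell\Delta+\ddell\Lambda.
\end{align*}
\end{theorem}

\begin{proof}
The equalities follow from Theorem~\ref{thm:Gamma}, Lemma~\ref{lem:Delta-ddell} and $\ddell D=0$. The identity of the $D$-module $k$ survives in every degree. By Lemmas~\ref{lem:tensor-ghost} and~\ref{lem:Delta-ghost}, both maps in
\[
 P_0\otimes k\longrightarrow K\otimes k\longrightarrow S_0\otimes k
\]
are $2$-ghosts, and their composite survives in degree $1$. Theorem~\ref{thm:ghost}(3) gives $\ddell(S_0\otimes k)\ge2$, which is the first inequality.

Let $S$ be the simple $\Gamma$-module at the vertex $0$. Since $\sdell S=\infty$, Theorem~\ref{thm:ghost}(2) provides a nonzero $3$-ghost $f:\Gamma\to S$. Since $S$ is simple and not torsionless, $\Hom_\Gamma(S,\Gamma)=0$, so $1_S$ is a $1$-ghost. Over $\Delta\otimes\Lambda=\Delta\otimes\Gamma\otimes D$, consider the maps
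\[
 P_0\otimes\Gamma\otimes k\xrightarrow{1\otimes f\otimes1}P_0\otimes S\otimes k
 \longrightarrow K\otimes S\otimes k\longrightarrow S_0\otimes S\otimes k.
\]
All three are $3$-ghosts by Lemma~\ref{lem:tensor-ghost}(1). Their composite is the tensor product of the surjection $P_0\to S_0$, the map $f$ and the identity of $k$. These survive in degrees $0$, $0$ and $2$, respectively, so the composite survives in degree $2$. By Theorem~\ref{thm:ghost}(3), the simple module $S_0\otimes S\otimes k$ has derived delooping level at least $3$.
\end{proof}

\begin{corollary}\label{cor:sprime}
The algebra $R=\Delta\times\Lambda$ satisfies
\[
 \ddell(R\otimes R)\ge3>2=2\ddell R.
\]
\end{corollary}

\begin{proof}
Multiplying the sequences of Definition~\ref{def:dell} by central idempotents shows that the derived delooping level of a direct product is the maximum of those of its factors. Hence $\ddell R=1$. Since $\Delta\otimes\Lambda$ is a direct factor of $R\otimes R$, Theorem~\ref{thm:ddell} applies.
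\end{proof}

\end{document}
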